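\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[top=35mm,bottom=35mm,left=30mm,right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sm}{\setminus}

\begin{document}

\title{Edge splittings and embedding between RAAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $G(\Gamma)$ for the group generated by the vertices of a finite graph
$\Gamma$, in which non-adjacent vertices commute.
E.-K.~Lee and S.-J.~Lee, sharpening a theorem of Kim and Koberda, proved that
if $\Gamma$ has $m$ vertices, then $G(\Gamma)$ is a quasi-isometrically embedded
subgroup of $G(T)$ for a tree $T$ with at most $m2^{m-1}$ vertices.
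We give a short proof, based on the splitting of $G(\Gamma)$ as an amalgam
along a single edge of $\Gamma$.
We also recover their results on path lifting and on cycles, and raise their
lower bound for embeddings induced by maps of graphs from $2^{m/4}$ to $2^{m-1}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a finite simplicial graph $\Gamma$, we write $G(\Gamma)$ for the
right-angled Artin group (RAAG) whose commuting pairs of generators are the
non-edges of $\Gamma$.

The subject of this note is the theorem of E.-K.~Lee and S.-J.~Lee~\cite{LL16}
that $G(\Gamma)$ embeds quasi-isometrically in $G(T)$ for a tree $T$ with at
most $m2^{m-1}$ vertices, where $m=|V(\Gamma)|$.
Their proof studies cancellation in words by lifting a special class of paths
to the universal cover of $\Gamma$.
We show that the theorem follows from the normal form theorem for amalgamated
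products, applied to one edge at a time.
Each application joins two trees of the previous stage, which accounts for the
power of~$2$.

\subsection{Right-angled Artin groups}

Graphs are simplicial and, except for Bass--Serre trees and universal covers,
finite. Our convention is that of \cite{KK15,LL16}:
$$G(\Gamma)=\langle\, V(\Gamma)\mid [x,y]=1 \text{ whenever }
\{x,y\}\notin E(\Gamma)\,\rangle .$$
The word length of $g$ in these generators is $\|g\|$.
We write $\Gamma_1\leqslant\Gamma$ for an induced subgraph, and $\Gamma\sm S$
for the induced subgraph left after deleting a vertex or a set of vertices $S$.
A homomorphism $f$ between RAAGs is a \emph{quasi-isometric group embedding}
if $\|g\|/K\leqslant\|f(g)\|\leqslant K\|g\|$ for some $K\geqslant1$ and all $g$.
Such an $f$ is injective.

A \emph{map of graphs} $\phi:\Lambda\to\Gamma$ is a map on vertices that
preserves adjacency. It is an \emph{immersion} if it is injective on the
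neighbours of each vertex.
Every map of graphs gives a homomorphism
$$\phi^*:G(\Gamma)\to G(\Lambda),\qquad
\phi^*(v)=\prod_{v'\in\phi^{-1}(v)}v' ,$$
because no edge of $\Lambda$ lies within a fibre or joins the fibres of two
non-adjacent vertices.

\subsection{Embeddability of RAAGs into RAAGs on complements of trees}

Crisp and Wiest~\cite{CW04} showed that $\phi^*$ is injective when $\phi$ is a
finite cover, and Casals-Ruiz, Duncan and Kazachkov~\cite{CDK13} found an
immersion of a path into the pentagon for which it is injective.
Kim and Koberda~\cite{KK15} then proved that every $G(\Gamma)$ has a
quasi-isometric group embedding into some $G(T)$ with $T$ a tree, and hence
into a pure braid group.
Their tree has at most $2^{2^{(m-1)^2}}$ vertices, and Lee and Lee lowered this
to $m2^{m-1}$.
Later work such as~\cite{LL18} quotes these two proofs, and we know of no other.

\subsection{The Lee--Lee construction}

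Both proofs look for a lift $v'$ of each vertex $v$ that \emph{survives},
meaning that no two letters $v'^{\pm1}$ cancel in the image of a reduced word.
Lee and Lee order the vertices of $\Gamma$ and use the order to define
semi-induced paths.
They prove one recursion for survival and a parallel one for the lifting of
semi-induced paths, each running over the ordered neighbours of a vertex, and
conclude that lifting implies survival.
A further induction counts the lifted paths in the universal cover, and a last
one deals with disconnected graphs.

\subsection{Edge splittings and our results}

Say that $v'$ \emph{detects} $v$ if $\phi^*(g)$ can be written without $v'$ only
when $g$ can be written without $v$.
An edge $\{u,v\}$ splits $G(\Gamma)$ as an amalgam of $G(\Gamma\sm u)$ and
$G(\Gamma\sm v)$.
Take a tree over $\Gamma\sm u$ with a vertex $v'$ detecting $v$, and a tree over
$\Gamma\sm v$ with a vertex $u'$ detecting $u$, and join $v'$ to $u'$.
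Then $\phi^*$ carries alternating products in the amalgam for $\{u,v\}$ to
alternating products in the amalgam for $\{u',v'\}$, so $u'$ and $v'$ detect on
all of $G(\Gamma)$.
This one step yields the main theorem of Lee and Lee \cite[Theorem~3.12]{LL16}.

\smallskip
\noindent\textbf{Theorem~\ref{thm:main}.}
\emph{If $\Gamma$ has $m\geqslant1$ vertices, then there is a quasi-isometric
group embedding $G(\Gamma)\to G(T)$, where $T$ is a tree with at most
$m2^{m-1}$ vertices.}
\smallskip

The proof occupies \S\ref{sec:prelim}, \S\ref{ssec:edge} and \S\ref{ssec:main},
and quotes only two textbook facts about amalgams and HNN extensions.
It needs no covering of $\Gamma$, no ordering of vertices, no path lifting and
no solution of the word problem in RAAGs, and it is indifferent to whether
$\Gamma$ is connected.

The remaining subsections are not needed for Theorem~\ref{thm:main}.
They give short proofs of the other theorems of~\cite{LL16}.
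One of these, \cite[Theorem~3.15]{LL16}, provides graphs for which an immersed
tree needs $2^{m/4}$ vertices before $\phi^*$ can be injective.
The complete graph $K_m$ gives a better bound, which shows that the doubling in
our construction cannot be avoided.

\smallskip
\noindent\textbf{Theorem~\ref{thm:lower}.}
\emph{The least number of vertices in a tree $T$ having a map of graphs
$\phi:T\to K_m$ with $\phi^*$ injective is $2^{m-1}$.}
\smallskip

The path lifting criteria are recovered in Proposition~\ref{prop:paths}, and the
theorem on cycles in Theorem~\ref{thm:cycle}.

\begin{remark}
What is new in the proof of Theorem~\ref{thm:main} is the argument, not the trees.
Detection is equivalent to the survival property of Kim and Koberda
(see \S\ref{ssec:paths}), and Lemmas~\ref{lem:restrict} and~\ref{lem:length}
correspond to \cite[Lemmas~9 and~10]{KK15}.
Lemma~\ref{lem:edge} replaces \cite[Lemma~2.6]{LL16}.
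If the vertices are ordered and the least neighbour is always chosen, then
Proposition~\ref{prop:tree} produces Lee and Lee's tree of semi-induced paths.
That tree is also known, in the study of independence polynomials, as the pruned
self-avoiding walk tree~\cite{SS05} or stable-path tree~\cite{Ben18}.
Measuring word length in Bass--Serre trees, as in Lemma~\ref{lem:length}, is
standard; see for instance \cite[\S5.4]{Gen18}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

For $\Gamma_1\leqslant\Gamma$, killing the vertices outside $\Gamma_1$ defines a
retraction $G(\Gamma)\to G(\Gamma_1)$ that does not increase word length.
Hence $G(\Gamma_1)$ is an isometrically embedded subgroup of $G(\Gamma)$.
Two splittings can be read off from the presentation.

\begin{enumerate}
\item[(E)]
If $\{u,v\}$ is an edge, then no relator involves both $u$ and $v$, so
$$G(\Gamma)=A*_CB,\qquad
A=G(\Gamma\sm u),\quad B=G(\Gamma\sm v),\quad C=G(\Gamma\sm\{u,v\}).$$
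The normal form theorem \cite[\S I.1.2]{Ser80} says that $A\cap B=C$, and that
an element lies outside $A\cup B$ if and only if it is an
\emph{alternating product}, that is, a product of two or more factors taken
alternately from $A\sm C$ and $B\sm C$.

\item[(V)]
If $v$ is a vertex, then $G(\Gamma)$ is an HNN extension of $H=G(\Gamma\sm v)$
with stable letter $v$.
So the graph with vertex set $G(\Gamma)/H$ and edges $\{gH,gvH\}$,
$g\in G(\Gamma)$, is a tree \cite[\S I.5.3]{Ser80}, the
\emph{Bass--Serre tree of $v$}.
\end{enumerate}

In the rest of this section, $\phi:\Lambda\to\Gamma$ is a map of graphs and
$\phi(v')=v$.

\begin{definition}
Let $\Gamma_1\leqslant\Gamma$ contain $v$.
The vertex $v'$ \emph{detects $v$ on $\Gamma_1$} if, for all $g\in G(\Gamma_1)$,
$$\phi^*(g)\in G(\Lambda\sm v')\quad\Longrightarrow\quad g\in G(\Gamma\sm v).$$
When $\Gamma_1=\Gamma$, we simply say that $v'$ \emph{detects} $v$.
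\end{definition}

\begin{lemma}\label{lem:restrict}
Suppose that $\phi$ restricts to $\phi_1:\Lambda_1\to\Gamma_1$, where
$v'\in\Lambda_1\leqslant\Lambda$ and $\Gamma_1\leqslant\Gamma$.
If $v'$ detects $v$ for $\phi_1$, then $v'$ detects $v$ on $\Gamma_1$ for $\phi$.
\end{lemma}

\begin{proof}
The retraction $G(\Lambda)\to G(\Lambda_1)$ takes $\phi^*(g)$ to $\phi_1^*(g)$
for $g\in G(\Gamma_1)$, and takes $G(\Lambda\sm v')$ into $G(\Lambda_1\sm v')$.
\end{proof}

\begin{lemma}\label{lem:length}
Suppose that $v'$ detects $v$.
If a shortest word for $g$ has $k$ letters $v^{\pm1}$, then every word for
$\phi^*(g)$ has at least $k$ letters $v'^{\pm1}$.
Consequently, if every vertex of $\Gamma$ is detected, then $\phi^*$ is a
quasi-isometric group embedding.
\end{lemma}

\begin{proof}
Put $H=G(\Gamma\sm v)$ and $H'=G(\Lambda\sm v')$.
Write the shortest word as $w_0v^{e_1}w_1\cdots v^{e_k}w_k$, where $e_i=\pm1$ and
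the $w_i$ avoid $v$, and let $g_i$ be the prefix ending with $w_i$.
For $i<j$, the subword $g_i^{-1}g_j$ does not lie in $H$.
Otherwise the retraction onto $H$ would fix it, and we could shorten the word by
deleting the letters $v^{\pm1}$ from this subword.

By detection, the cosets $\phi^*(g_0)H',\ldots,\phi^*(g_k)H'$ are therefore
distinct vertices of the Bass--Serre tree of $v'$.
Consecutive ones are adjacent, as $\phi^*(v^{e_i}w_i)\in v'^{\,e_i}H'$.
So they form a geodesic of length $k$ from $H'$ to $\phi^*(g)H'$.
The prefixes of any word for $\phi^*(g)$ trace a walk with the same endpoints,
which crosses one edge at each letter $v'^{\pm1}$ and is otherwise stationary.
This proves the first statement.

If every vertex is detected, summing over $v$ gives $\|g\|\leqslant\|\phi^*(g)\|$,
and clearly $\|\phi^*(g)\|\leqslant|V(\Lambda)|\cdot\|g\|$.
\end{proof}

\section{Edge splittings and embedding between RAAGs}\label{sec:main}

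\subsection{Detection across an edge}\label{ssec:edge}

\begin{lemma}\label{lem:edge}
Let $\phi:\Lambda\to\Gamma$ be a map of graphs taking an edge $\{u',v'\}$ to
$\{u,v\}$.
If $v'$ detects $v$ on $\Gamma\sm u$ and $u'$ detects $u$ on $\Gamma\sm v$, then
$v'$ detects $v$ and $u'$ detects $u$.
\end{lemma}

\begin{proof}
Let $G(\Gamma)=A*_CB$ and $G(\Lambda)=A'*_{C'}B'$ be the splittings (E) along
$\{u,v\}$ and $\{u',v'\}$.
We have $\phi^*(A)\subseteq A'$ and $\phi^*(B)\subseteq B'$, so the two
hypotheses say that
$$\phi^*(A\sm C)\subseteq A'\sm C',\qquad \phi^*(B\sm C)\subseteq B'\sm C'.$$
If $g\notin B$, then $g$ lies in $A\sm C$ or is an alternating product.
Accordingly $\phi^*(g)$ lies in $A'\sm C'$ or is an alternating product, so
$\phi^*(g)\notin B'$.
Thus $v'$ detects $v$, and by symmetry $u'$ detects $u$.
\end{proof}

\subsection{Embedding into RAAGs on complements of trees}\label{ssec:main}

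\begin{proposition}\label{prop:tree}
Let $v$ be a vertex of a graph $\Gamma$ with $m$ vertices.
There is a tree $T_v$ with at most $2^{m-1}$ vertices and a map of graphs
$T_v\to\Gamma$ for which some vertex detects $v$.
If $v$ is not isolated, then another vertex of $T_v$ detects a neighbour of $v$.
\end{proposition}

\begin{proof}
If $v$ is isolated, let $T_v$ be a single vertex over $v$.
The induced homomorphism is the projection of
$G(\Gamma)=\langle v\rangle\times G(\Gamma\sm v)$ to its first factor, so this
vertex detects $v$.

Otherwise choose a neighbour $u$.
By induction on $m$ there are trees $T_1\to\Gamma\sm u$ and $T_2\to\Gamma\sm v$,
each with at most $2^{m-2}$ vertices, with $v'\in T_1$ detecting $v$ and
$u'\in T_2$ detecting $u$.
Form $T_v$ from their disjoint union by adding the edge $\{u',v'\}$, which maps
to $\{u,v\}$.
Lemma~\ref{lem:restrict} gives the hypotheses of Lemma~\ref{lem:edge}, so $v'$
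detects $v$ and $u'$ detects $u$.
\end{proof}

\begin{theorem}\label{thm:main}
If $\Gamma$ has $m\geqslant1$ vertices, then there is a quasi-isometric group
embedding $G(\Gamma)\to G(T)$, where $T$ is a tree with at most $m2^{m-1}$
vertices.
\end{theorem}

\begin{proof}
If $\Gamma$ has no edge, take $T=\Gamma$ for $m=1$, and the star with $m$ leaves
for $m\geqslant2$.

If $\Gamma$ has an edge, then one of the trees $T_v$ serves for two vertices, so
$m-1$ of them suffice to detect every vertex.
Let $\Lambda\to\Gamma$ be their disjoint union.
By Lemmas~\ref{lem:restrict} and~\ref{lem:length}, it induces a quasi-isometric
group embedding $G(\Gamma)\to G(\Lambda)$.
Join one new vertex to a vertex in each component of $\Lambda$.
The result is a tree $T$ with $|V(T)|\leqslant(m-1)2^{m-1}+1\leqslant m2^{m-1}$,
and $G(\Lambda)$ embeds isometrically in $G(T)$ because $\Lambda\leqslant T$.
\end{proof}

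\begin{remark}
For connected $\Gamma$ one can also take $T$ inside the universal cover, as in
\cite[Corollary~3.11]{LL16}.
Each $T_v\to\Gamma$ is an immersion, by induction, since the added edge gives
$v'$ its only neighbour over $u$ and gives $u'$ its only neighbour over $v$.
Lift a spanning tree of $\Gamma$ to the universal cover, and embed each $T_v$
there with its vertex detecting $v$ placed at the chosen lift of $v$.
These $m$ subtrees span a subtree with at most $m2^{m-1}$ vertices, to which
Lemmas~\ref{lem:restrict} and~\ref{lem:length} apply.
\end{remark}

\subsection{A lower bound from complete graphs}

\begin{theorem}\label{thm:lower}
The least number of vertices in a tree $T$ having a map of graphs
$\phi:T\to K_m$ with $\phi^*$ injective is $2^{m-1}$.
\end{theorem}

\begin{proof}
The group $G(K_m)$ is free.
For the tree $T_v$, the kernel of $\phi^*$ is a normal subgroup contained in
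$H=G(K_m\sm v)$, so it lies in $H\cap vHv^{-1}=1$.
Thus $2^{m-1}$ vertices suffice.

For the converse, use induction on $m$; the case $m=1$ is clear.
Let $c$ be a centroid of $T$, that is, a vertex such that each component of
$T\sm c$ has at most $|V(T)|/2$ vertices.
Put $v=\phi(c)$.
Then $\phi^*$ embeds the free group $G(K_m\sm v)$ in the direct product of the
groups $G(D)$, where $D$ runs over the components of $T\sm\phi^{-1}(v)$.
Two nontrivial normal subgroups of a free group intersect nontrivially, since
otherwise they would commute and give a copy of $\mathbb Z^2$.
Hence one of the coordinate maps $(\phi|_D)^*:G(K_m\sm v)\to G(D)$ is injective.
By induction $2^{m-2}\leqslant|V(D)|\leqslant|V(T)|/2$.
\end{proof}

Like \cite[Theorem~3.15]{LL16}, this concerns only homomorphisms of the form
$\phi^*$.

\subsection{Path lifting and detection}\label{ssec:paths}

In the terminology of~\cite{KK15,LL16}, $\phi$ is \emph{$v'$-surviving} if the
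letter-by-letter image of a shortest word never contains a subword
$v'^{\pm1}Wv'^{\mp1}$ where $W$ has no letter $v'^{\pm1}$ and lies in the
subgroup generated by the vertices not adjacent to $v'$.
Detection implies this by Lemma~\ref{lem:length}, and the converse is Britton's
lemma for the HNN extension (V).

A path $(x_0,\ldots,x_k)$ has distinct vertices and, below, $k\geqslant1$.
It is \emph{induced} if $x_i$ and $x_j$ are never adjacent for $j\geqslant i+2$.
Given a total order $\prec$ on $V(\Gamma)$, it is \emph{semi-induced} if every
such adjacency satisfies $x_{i+1}\prec x_j$.
Parts (a) and (b) of the next result are Theorems~3.9 and~3.14 of~\cite{LL16},
and the element $h$ below is taken from the proof of the latter.

\begin{proposition}\label{prop:paths}
Let $\phi:\Lambda\to\Gamma$ be an immersion and let $\phi(v')=v$.
\begin{enumerate}
\item[(a)] If all semi-induced paths from $v$ lift to paths from $v'$, then $v'$
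detects $v$.
\item[(b)] If $v'$ detects $v$, then all induced paths from $v$ lift to paths
from $v'$.
\item[(c)] If $\phi^*$ is injective, then every induced path in $\Gamma$ has a
lift.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $v$ is isolated, apply Lemma~\ref{lem:restrict} with $\Lambda_1=\{v'\}$
and $\Gamma_1=\Gamma$.
Otherwise let $u$ be the least neighbour of $v$, and $u'$ the unique neighbour
of $v'$ over $u$.
A semi-induced path from $v$ in $\Gamma\sm u$ is semi-induced in $\Gamma$.
So is a semi-induced path from $u$ in $\Gamma\sm v$ with $v$ put in front, by the
choice of $u$.
Thus the restrictions of $\phi$ over $\Gamma\sm u$ and $\Gamma\sm v$ satisfy the
hypothesis at $v'$ and $u'$, respectively.
Induction on $|V(\Gamma)|$ and Lemmas~\ref{lem:restrict} and~\ref{lem:edge}
finish the proof.

(b), (c) For an induced path $\alpha=(x_0,\ldots,x_k)$ put
$$h=(x_1\cdots x_{k-1})\,x_k\,(x_1\cdots x_{k-1})^{-1},\qquad g=[x_0,h].$$
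Send $x_i$ to the transposition $(i,i+1)$ and all other vertices to the identity.
Then $h\mapsto(1,k+1)$, so $g$ moves $0$, whereas $G(\Gamma\sm x_0)$ fixes $0$.
Hence $g\notin G(\Gamma\sm x_0)$.
On the other hand, killing $x_0$ or $x_k$ kills $g$.

Each component $D$ of $\phi^{-1}(\alpha)$ is immersed in $\alpha$, so it maps
isomorphically onto a subpath.
The element $\phi^*(g)$ lies in $\prod_DG(D)$, and its coordinate in $G(D)$ is
obtained by killing the vertices outside $\phi(D)$.
This coordinate is therefore trivial unless $D$ is a lift of $\alpha$.
If $\alpha$ has no lift, then $\phi^*(g)=1$, proving (c).
If $x_0=v$ and $\alpha$ has no lift from $v'$, then
$\phi^*(g)\in G(\Lambda\sm v')$, proving (b).
\end{proof}

\subsection{Cycles and paths}

Let $C_m$ be the cycle $v_0,\ldots,v_{m-1}$, let $P_n$ be the path
$v'_0,\ldots,v'_{n-1}$, and define $\phi:P_n\to C_m$ by
$\phi(v'_j)=v_{j\bmod m}$.

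\begin{theorem}[{\cite[Theorem~3.16]{LL16}}]\label{thm:cycle}
Let $m\geqslant3$. Then $\phi^*:G(C_m)\to G(P_n)$ is injective exactly when
$n\geqslant2m-2$.
\end{theorem}

\begin{proof}
Let $n\geqslant2m-2$, and put $v=v_{m-2}$ and $u=v_{m-1}$.
The first $m-1$ vertices of $P_n$ map isomorphically onto $C_m\sm u$, and the
next $m-1$ onto $C_m\sm v$.
By Lemmas~\ref{lem:restrict} and~\ref{lem:edge}, $v'_{m-2}$ detects $v$, so
$\ker\phi^*\subseteq G(C_m\sm v)$.
On this subgroup $\phi^*$ is injective, as one sees by retracting onto the second
block of vertices.

If $n\leqslant2m-3$, then $P_n$ has at most $m-1$ subpaths with $m-1$ vertices.
So one of the $m$ induced paths $C_m\sm v_i$ has no lift, and $\phi^*$ is not
injective by Proposition~\ref{prop:paths}(c).
\end{proof}

\end{document}
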